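\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\bN{\mathbb N}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\dens{{\mathrm{dens}}}

\title[Coprimality of integer parts of polynomials]{On the coprimality of integer parts of polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Holdridge's theorem that the integers $n$ with $\gcd(n,\floor{f_1(n)},\dots,\floor{f_{s-1}(n)})=1$ have natural density $1/\zeta(s)$, provided that $f_1$ is a polynomial and the $f_i$ are suitably equidistributed.

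The argument rests on one elementary bound for primitive lattice points near a polynomial curve. Its only analytic input is Weyl's qualitative equidistribution theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $s\ge2$, the proportion of $s$-tuples in $\{1,\dots,N\}^s$ with no common factor tends to $1/\zeta(s)$ as $N\to\infty$. One expects the same proportion among tuples of the form $(n,\floor{f_1(n)},\dots,\floor{f_{s-1}(n)})$ when the functions $f_i:\bN\to\bR$ have no arithmetic bias. For $B\subseteq\bN$, write $\overline{\dens}\,B$ and $\underline{\dens}\,B$ for the upper and lower limits of $N^{-1}\#\{n\in B:n\le N\}$, and $\dens\,B$ for their common value if they agree. The expectation is then that
\begin{equation}\label{main_eq}
\dens\{n\in\bN:\gcd(n,\floor{f_1(n)},\dots,\floor{f_{s-1}(n)})=1\}=\frac1{\zeta(s)}.
\end{equation}

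Watson \cite{watson} proved this for $s=2$ and $f_1(x)=\alpha x$ with $\alpha$ irrational. Bergelson and Richter \cite{br} asked whether it holds for $f_i(x)=\alpha_ix^i$ with every $\alpha_i$ irrational. Banks and Shparlinski \cite{bs} confirmed this under a Diophantine condition. Champagne \cite{champagne} removed that condition, as a consequence of a general theorem in which $f_1$ is linear. Chatterjee \cite{chatterjee} treated $s=2$ and $f_1(x)=\alpha x^2$ for all irrational $\alpha$, with an error term, using estimates for the M\"obius function in short intervals. Holdridge \cite{holdridge} extended Champagne's theorem to polynomials $f_1$ of any degree, and this is the result that we reprove.

A sequence in $\bR^m$ is \emph{equidistributed (mod $1$)} if, for each box in $[0,1)^m$, the indices at which its vector of fractional parts lies in the box have density equal to the volume of the box. Following Champagne, we call $\mathbf f:\bN\to\bR^m$ \emph{totally-homogeneously equidistributed (mod $1$)} if all the sequences $(\mathbf f(Dn+u)/D)_{n\in\bN}$, for integers $0\le u<D$, are equidistributed (mod $1$).

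This property controls the small common factors, through a standard sieve argument in the style of Erd\H os and Lorentz \cite{el}. The same reduction is made in \cite{champagne} and \cite{holdridge}.

\begin{prop}\label{sieve}
Let $s\ge2$ and let $(f_1,\dots,f_{s-1})$ be totally-homogeneously equidistributed (mod $1$). Then \eqref{main_eq} holds provided that
\begin{equation}\label{tight}
\lim_{R\to\infty}\overline{\dens}\{n\in\bN:\gcd(n,\floor{f_1(n)})>R\}=0.
\end{equation}
\end{prop}

\begin{proof}
Let $\Delta(n)$ be the greatest common divisor in \eqref{main_eq}. For $r\in\bN$, we have $r\mid\Delta(n)$ exactly when $n=rm$ for some $m\in\bN$ and $\{f_i(rm)/r\}\in[0,1/r)$ for every $i$. These $n$ have density $r^{-1}\cdot r^{-(s-1)}=r^{-s}$. By inclusion-exclusion, the set $B_R$ of $n$ for which $\Delta(n)$ has no prime factor $p\le R$ has density $\prod_{p\le R}(1-p^{-s})$. This tends to $1/\zeta(s)$ as $R\to\infty$.

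The set $B_R$ contains every $n$ with $\Delta(n)=1$, and all its other elements satisfy $\gcd(n,\floor{f_1(n)})\ge\Delta(n)>R$. So the upper and lower densities of $\{n:\Delta(n)=1\}$ differ from $\dens\,B_R$ by at most the upper density in \eqref{tight}. Now let $R\to\infty$.
\end{proof}

Here is the main theorem of \cite{holdridge}.

\begin{thm}[Holdridge]\label{main_thm}
Let $s\ge2$, and let $(f_1,\dots,f_{s-1}):\bN\to\bR^{s-1}$ be totally-homogeneously equidistributed (mod $1$). If $f_1$ is a real polynomial with an irrational nonconstant coefficient, then \eqref{main_eq} holds.

In particular, \eqref{main_eq} holds for real polynomials $f_1,\dots,f_{s-1}$ whenever each combination $h_1f_1+\cdots+h_{s-1}f_{s-1}$, with $h_i\in\bZ$ not all zero, has an irrational nonconstant coefficient.
\end{thm}

All the difficulty lies in verifying \eqref{tight}, which is the content of the next theorem.

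\begin{thm}\label{large_gcd}
Let $d\ge1$ and $f(x)=\alpha_dx^d+\cdots+\alpha_1x+\alpha_0\in\bR[x]$, where at least one of $\alpha_1,\dots,\alpha_d$ is irrational. Then
\[
\lim_{R\to\infty}\overline{\dens}\{n\in\bN:\gcd(n,\floor{f(n)})>R\}=0.
\]
\end{thm}

This contains \cite[Theorem 1.3]{holdridge}, which is the same assertion for those $n$ whose gcd has a large prime factor. The proof there uses a decomposition into major and minor arcs, Weyl sum estimates, the Erd\H os--Tur\'an inequality, a Siegel--Walfisz theorem in short intervals and bounds for polynomial congruences. We replace all of these by Lemma \ref{primitive}, which is proved by bisection and Lagrange interpolation. No case distinction is made according to how well the coefficients can be approximated by rationals, and the linear case is included. We do not seek an error term in \eqref{main_eq}.

Two of the ideas involved come from earlier work. Sorting $n$ by the exact value of the gcd and then counting primitive lattice points is the method of Estermann \cite{estermann} and Champagne \cite[Lemma 4.1]{champagne} for linear $f$, where the points lie in a parallelogram. The principle that closely spaced lattice points near a curve lie on the graph of a rational polynomial is central to the work of Huxley and Sargos \cite{hs}. The result nearest to our lemma is that of Letendre \cite[Theorem 1.1]{letendre}, who bounds the number of lattice points near a polynomial curve in terms of the number on one such graph. See also Green and Tao \cite[Section 4]{gt} for a Fourier-analytic treatment of polynomials that are often close to integers. What we add is the observation that, for a curve through the origin, the rational graph also passes through the origin and so carries very few primitive points. None of the results in this paragraph is assumed below.

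\section*{Notation}

We write $\bN=\{1,2,\dots\}$ and $[N]=\{1,\dots,N\}$. The symbols $\floor x$, $\{x\}$ and $\|x\|$ denote the integer part of $x$, its fractional part and its distance from $\bZ$. A nonconstant coefficient of a polynomial is the coefficient of $x^i$ for some $i\ge1$. A point $(k,a)\in\bN\times\bZ$ is \emph{primitive} if $\gcd(k,a)=1$, where $\gcd(k,0)=k$.

The integer $d\ge1$ is an upper bound for the degrees of our polynomials, and constants implied by $\ll$ depend on $d$ alone. We define $c\in(0,1/2]$ by
\[
\frac1c=\frac{d(d+1)}2+d.
\]

\section*{Outline of the proof}

The obstacle in \cite{holdridge} is overcounting. Take $f(x)=\alpha x^d$ with $0<\alpha-a/q<N^{-d}$. Every multiple $n\le N$ of $q$ then has $\floor{f(n)}=an^d/q$, so $n/q$ divides both $n$ and $\floor{f(n)}$. There are only about $N/q$ such $n$, but a union bound over primes counts a typical one about $\log\log N$ times. This is too much when $q$ is very small compared with $N$.

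We count each $n$ once, according to $g=\gcd(n,\floor{f(n)})$. Dividing $(n,\floor{f(n)})$ by $g$ gives a primitive point, whose distance from the curve
\[
y=\frac{f(gx)-f(0)}g,\qquad 0\le x\le N/g,
\]
is at most a constant multiple of $1/g$. Suppose that there are many such points. Then some $d+1$ of them are close together, and these lie on a graph $qy=P(x)$ with $P\in\bZ[x]$ and $q$ small. By repeatedly doubling the interval under consideration, we find that all the other points lie on this graph, and that the origin does too. But if $P(0)=0$, then a primitive point $(k,a)$ on the graph has $k\mid q$. So there cannot have been many points.

This saves a power of $\min\{g,N/g\}$ over the trivial bound $N/g$, which is enough to sum over $R<g\le N/R$. When $g>N/R$, the cofactor $n/g$ takes fewer than $R$ values, and Weyl's theorem deals with each of them. Only this last step uses irrationality.

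\section{Primitive points near a polynomial curve}

We will use Lagrange's formula: the polynomial of degree at most $d$ taking the values $y_0,\dots,y_d$ at distinct points $x_0,\dots,x_d$ is
\begin{equation}\label{lagrange}
\sum_{i=0}^d y_i\prod_{l\ne i}\frac{x-x_l}{x_i-x_l}.
\end{equation}

\begin{lemma}\label{primitive}
Let $F\in\bR[x]$ have degree at most $d$ and satisfy $F(0)=0$. Let $K\ge1$ and $\eps>0$ be real numbers. Suppose that $A$ is a set of integers in $[1,K]$, and that for each $k\in A$ there is an integer $a_k$ with
\[
\gcd(k,a_k)=1\qquad\text{and}\qquad|F(k)-a_k|\le\eps.
\]
Then
\[
\#A\ll K\eps^c+K^{1-c}.
\]
\end{lemma}

\begin{proof}
Since $K^{1-c}\ge1$, we may assume that $\#A\ge d+1$. Choose the integer $J\ge0$ with
\[
2^J(d+1)\le\#A<2^{J+1}(d+1),
\]
and put $H=K/2^J$. Then $\#A\ll K/H$, so it suffices to show that
\begin{equation}\label{goal}
H^{-1}\ll\eps^c\qquad\text{or}\qquad H^{-1}\le K^{-c}.
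\end{equation}

Bisect $[0,K]$ repeatedly, each time keeping a half that contains at least half of the remaining elements of $A$. This gives closed intervals
\[
[0,K]=I_J\supseteq I_{J-1}\supseteq\cdots\supseteq I_0,
\]
where $I_j$ has length $2^jH$ and contains at least $2^j(d+1)$ elements of $A$. In particular, $I_0$ contains elements $k_0<\cdots<k_d$ of $A$, and so $H\ge1$. Put
\[
q=\prod_{0\le i<l\le d}(k_l-k_i)\le H^{d(d+1)/2}.
\]
Each product $\prod_{l\ne i}(k_i-k_l)$ divides $q$. Hence \eqref{lagrange} gives a polynomial $P\in\bZ[x]$ of degree at most $d$ with $P(k_i)=qa_{k_i}$ for $0\le i\le d$.

We may assume that
\begin{equation}\label{small}
(d+1)(2H)^dq\eps<\tfrac12,
\end{equation}
since otherwise $H^{1/c}\eps\ge H^dq\eps\gg1$, which is the first alternative in \eqref{goal}. Note that \eqref{small} implies $q\eps<1/2$. Let $E=qF-P$. We show by induction on $j=0,\dots,J$ that
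\begin{equation}\label{claim}
|E(x)|<\tfrac12\ \text{ for all }x\in I_j,\qquad P(k)=qa_k\ \text{ for all }k\in A\cap I_j.
\end{equation}

First we find $x_0,\dots,x_d\in A\cap I_j$ which are pairwise at least $2^{j-1}$ apart and satisfy $P(x_i)=qa_{x_i}$. For $j=0$, take $x_i=k_i$. For $j\ge1$, list the integers of $A\cap I_{j-1}$ in increasing order and let $x_i$ be the one in position $(i+1)2^{j-1}$. These have the required spacing, and $P(x_i)=qa_{x_i}$ by the induction hypothesis.

In both cases $|E(x_i)|=q|F(x_i)-a_{x_i}|\le q\eps$. Since $E$ has degree at most $d$, it is given by \eqref{lagrange} with $y_i=E(x_i)$. For $x\in I_j$, each quotient in that formula has absolute value at most $2^jH/2^{j-1}=2H$. Therefore
\[
|E(x)|\le(d+1)(2H)^dq\eps<\tfrac12.
\]
For $k\in A\cap I_j$, it follows that the integer $P(k)-qa_k$ has absolute value at most $|E(k)|+q\eps<1$, so it vanishes. This proves \eqref{claim}.

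Now take $j=J$. Since $0\in I_J$ and $F(0)=0$, the integer $P(0)=-E(0)$ has absolute value less than $1/2$, so $P(0)=0$. Each $k\in A$ therefore divides $P(k)=qa_k$. As $\gcd(k,a_k)=1$, each $k\in A$ divides $q$. Hence
\[
K/H=2^J\le\#A\le q\le H^{d(d+1)/2}.
\]
This gives $K\le H^{1/c}$, which is the second alternative in \eqref{goal}.
\end{proof}

\section{The contribution of large common divisors}

In this section $f(x)=\alpha_dx^d+\cdots+\alpha_0$ is a real polynomial, and we write
\[
G(n)=\gcd(n,\floor{f(n)}),\qquad C=1+|\alpha_0|.
\]
If $G(n)=g$, then $n=gk$ and $\floor{f(n)}=ga$ for a primitive point $(k,a)$, and
\begin{equation}\label{near}
\left|\frac{f(gk)-\alpha_0}g-a\right|=\frac{|\{f(n)\}-\alpha_0|}g\le\frac Cg.
\end{equation}
Our first bound is uniform in $\alpha_1,\dots,\alpha_d$, which may be rational or irrational.

\begin{lemma}\label{middle}
For all $N,R\in\bN$,
\[
\#\{n\in[N]:R<G(n)\le N/R\}\ll C^cNR^{-c}.
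\]
\end{lemma}

\begin{proof}
Fix $g\in[N]$, and let $A$ be the set of positive integers $k\le N/g$ with $G(gk)=g$. By \eqref{near}, we may apply Lemma \ref{primitive} with
\[
F(x)=\frac{f(gx)-\alpha_0}g,\qquad K=\frac Ng,\qquad\eps=\frac Cg.
\]
This yields
\[
\#\{n\in[N]:G(n)=g\}\ll C^cNg^{-1-c}+N^{1-c}g^{c-1}.
\]
Now sum over $R<g\le N/R$, using
\[
\sum_{g>R}g^{-1-c}\ll R^{-c}\qquad\text{and}\qquad\sum_{g\le N/R}g^{c-1}\ll(N/R)^c.\qedhere
\]
\end{proof}

For the remaining range, and for the last assertion of Theorem \ref{main_thm}, we need two classical facts. They can be found in \cite[Chapter 1, Theorem 3.2 and Section 6]{kn}.

\begin{lemma}[Weyl]\label{weyl}
\leavevmode
\begin{enumerate}
\item If $\phi\in\bR[x]$ has an irrational nonconstant coefficient, then $(\phi(n))_{n\in\bN}$ is equidistributed (mod $1$).
\item A sequence $(\mathbf x_n)$ in $\bR^m$ is equidistributed (mod $1$) if $(\mathbf h\cdot\mathbf x_n)$ is equidistributed (mod $1$) for every nonzero $\mathbf h\in\bZ^m$.
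\end{enumerate}
\end{lemma}

\begin{lemma}\label{top}
Suppose that at least one of $\alpha_1,\dots,\alpha_d$ is irrational, and fix $R\in\bN$. Then, as $N\to\infty$,
\[
\#\{n\in[N]:G(n)>N/R\}=o(N).
\]
\end{lemma}

\begin{proof}
Let
\[
\psi(x)=\frac{f(x)-\alpha_0}x=\alpha_dx^{d-1}+\cdots+\alpha_2x+\alpha_1.
\]
If $n\le N$ and $g=G(n)>N/R$, then $k=n/g$ is a positive integer less than $R$. Since $(f(n)-\alpha_0)/g=k\psi(n)$, the inequality \eqref{near} gives
\begin{equation}\label{cofactor}
\|k\psi(n)\|<CR/N.
\end{equation}
It is therefore enough to show that, for each fixed $k\in\bN$, only $o(N)$ integers $n\in[N]$ satisfy \eqref{cofactor}.

If one of $\alpha_2,\dots,\alpha_d$ is irrational, then $k\psi(n)$ is equidistributed (mod $1$) by Lemma \ref{weyl}(1). For any $\delta\in(0,1/2)$, we have $CR/N<\delta$ when $N$ is large, so there are at most $(2\delta+o(1))N$ solutions. As $\delta$ is arbitrary, this suffices.

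Otherwise $\alpha_1$ is irrational, and there is $Q\in\bN$ with $Q\alpha_i\in\bZ$ for all $2\le i\le d$. For every $n$ we then have
\[
Q\|k\psi(n)\|\ge\|Qk\psi(n)\|=\|Qk\alpha_1\|>0,
\]
so \eqref{cofactor} has no solutions once $N$ is large.
\end{proof}

\section{Proofs of Theorems \ref{large_gcd} and \ref{main_thm}}

\begin{proof}[Proof of Theorem \ref{large_gcd}]
For each $R\in\bN$, Lemmas \ref{middle} and \ref{top} give
\[
\overline{\dens}\{n\in\bN:G(n)>R\}\ll C^cR^{-c},
\]
and the right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Theorem \ref{large_gcd} with $f=f_1$ gives \eqref{tight}, so the first assertion follows from Proposition \ref{sieve}.

We deduce the second assertion from the first as in \cite{champagne}. Taking $\mathbf h=(1,0,\dots,0)$ shows that $f_1$ has an irrational nonconstant coefficient. Fix integers $0\le u<D$. For any nonzero $\mathbf h\in\bZ^{s-1}$, the polynomial $\phi=h_1f_1+\cdots+h_{s-1}f_{s-1}$ has $\phi'\notin\bQ[x]$ by hypothesis. The substitution $x\mapsto Dx+u$ is invertible over $\bQ$, so $\phi'(Dx+u)\notin\bQ[x]$ as well. This is the derivative of $\phi(Dx+u)/D$, which therefore has an irrational nonconstant coefficient. By both parts of Lemma \ref{weyl}, the sequence
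\[
\frac1D\bigl(f_1(Dn+u),\dots,f_{s-1}(Dn+u)\bigr)
\]
is equidistributed (mod $1$). Thus $(f_1,\dots,f_{s-1})$ is totally-homogeneously equidistributed (mod $1$), and the first assertion applies.
\end{proof}

\end{document}
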